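# Self-binding diagram and exact tricritical point of quasi-one-dimensional solitons in spin-orbit-coupled dipolar spin-half and spin-one condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a quasi-one-dimensional (quasi-1D) spin-orbit (SO) coupled dipolar condensate binds into a ground-state soliton in the Gross-Pitaevskii model, and prove that the set of these solitons is dynamically stable. For spin one and for miscible pseudo spin-half we find the exact threshold and all ground-state spin textures. For immiscible pseudo spin-half, SO coupling opposes binding and can destroy the soliton. Unbinding is continuous at strong SO coupling, with an explicit threshold, and of first order at weak coupling. For sufficiently strong dipolar interaction the two regimes meet at a tricritical point, whose location and logarithmically corrected scaling we obtain exactly. All immiscible ground states are real spin helices, and metastable solitons exist beyond the first-order line.

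## I. INTRODUCTION

A bright soliton in a Bose-Einstein condensate (BEC) is held together by attraction between its atoms. In a dipolar BEC this attraction can overcome a repulsive contact interaction [1]. SO coupling gives the soliton an internal structure, such as nodes and stripes [2,3], and SO-coupled dipolar solitons with spin-independent contact interactions have been found numerically [4].

Adhikari [5] recently computed a catalogue of quasi-1D solitons in SO-coupled dipolar pseudo spin-half and spin-one BECs, for five sets of interaction parameters and two SO strengths. He observed near-degeneracies, tested stability by finite-time propagation, and left open the energetic stability of the excited states. That study gives no condition for binding.

In this paper we solve the binding problem of the same model analytically. Table I lists the results. The main one concerns the immiscible spin-half BEC, where the SO coupling cannot be transformed away. There the binding boundary has a continuous part and a first-order part. Under an explicit condition on the dipolar strength, they meet exactly at SO strength $(c_2-c_0)/4\pi$, where $c_0$ and $c_2$ are the intraspecies and interspecies couplings.

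**TABLE I.** Ground-state solitons for SO strength $\gamma>0$ and dipolar strength $g$. The function $b_c$ is described in Theorem 2.

| Spin | Regime | Net coupling $b$ | Negative binding energy iff | Ground states |
|---|---|---|---|---|
| 1/2 | $c_2<c_0$ | $(c_0+c_2)/2-g$ | $b<0$ | bright-bright |
| 1/2 | $c_2=c_0$ | $c_0-g$ | $b<0$ | degenerate family, including dark-bright and bright-bright |
| 1/2 | $c_2>c_0$ | $(3c_0+c_2)/4-g$ | $b<b_c(\gamma)$ | real helix with nodes |
| 1 | $c_2<0$ | $c_0+c_2-g$ | $b<0$ | bright-bright-bright |
| 1 | $c_2>0$ | $c_0-g$ | $b<0$ | degenerate family of polar helices |

Some of our tools are known. The rotating spin frame was used in Refs. [4,6,7], and Liu and Yang [6] found the nondipolar polar helix and identified it numerically as a ground state. Sakaguchi and Malomed [8] showed by formal averaging that a rapidly oscillating cubic nonlinearity acts as a quintic attraction, and our trial state follows their idea. The stability argument is that of Cazenave and Lions [9]. The main new ingredients are a lower bound that makes the averaging rigorous with the sharp constant (Lemma 3), and a comparison of complex with real spinors (Theorem 3).

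Section II presents the model and Sec. III the basic estimates. Section IV treats the spin-half solitons, the spin-one solitons and their stability. Section V summarizes.

## II. MEAN-FIELD MODEL

We use the dimensionless Gross-Pitaevskii (GP) equation of Ref. [5], $i\partial_t\psi=\delta E/\delta\psi^\dagger$, with $\psi\in H^1(\mathbb R)$. The component densities are $n_j=|\psi_j|^2$, and the total density $n$ has norm $\int n=1$. The energy is

$$E=\int\Big[\tfrac12|\psi'|^2+\gamma\,\psi^\dagger\eta\, p\,\psi+\mathcal U-\tfrac g2n^2\Big]dx+D[n],\tag{1}$$

where $p=-i\partial_x$, $\gamma>0$, and $\mathcal U$ is the contact term.

For $N$ atoms of dipolar length $a_{\rm dd}$ polarized along $x$, integration over the transverse Gaussian gives $g=2Na_{\rm dd}\ge0$ and

$$D[n]=\frac{3g}{2}\int q(k)\,|\hat n(k)|^2\frac{dk}{2\pi},\qquad q(k)=\int_0^\infty\frac{k^2e^{-t}}{k^2+2t}\,dt .\tag{2}$$

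The function $q$ increases with $|k|$ and satisfies

$$\frac{k^2}{k^2+2}\le q(k)<1,\qquad q(\ell k)\le\ell^2q(k)\ \ (\ell\ge1),\qquad q(k)\sim k^2\ln\frac1{|k|}\ \ (k\to0).\tag{3}$$

The first bound is Jensen's inequality. Also, $1-q$ is the Fourier transform of the positive, integrable kernel $K(x)=\frac12\int_0^\infty s^2e^{-s|x|-s^2/2}ds$, which decreases strictly with $|x|$.

### A. SO-coupled spin-half dipolar BEC

Here $\mathcal U=\frac12c_0(n_1^2+n_2^2)+c_2n_1n_2$ and $\eta=\sigma_y$. The eigenvectors of $\eta$ are $\chi_\pm=(1,\pm i)^T/\sqrt2$.

### B. SO-coupled spin-one dipolar BEC

Here $\mathcal U=\frac12c_0n^2+\frac12c_2|\mathbf F|^2$, where $\mathbf F=\psi^\dagger\boldsymbol\Sigma\psi$ and $\boldsymbol\Sigma$ are the spin-one matrices. We take $\eta=\Sigma_y$, with eigenvectors $\chi_\pm=(1,\pm i\sqrt2,-1)^T/2$ and $\chi_0$.

For both spins, replacing $y$ by $x$ in $\eta$ only changes the components by constant phases. All our results therefore cover both SO couplings of Ref. [5].

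## III. ANALYTICAL RESULTS

### A. Rotating frame and compactness

Put $\Psi=e^{i\gamma x\eta}\psi$. The binding energy is

$$\mathcal E=E+\frac{\gamma^2}2\int n=\mathcal T+\mathcal V,\qquad \mathcal T=\frac12\int\big[|\Psi'|^2+\gamma^2\Psi^\dagger(1-\eta^2)\Psi\big],$$

where $\mathcal V$ is the quartic part. Let $e$ be the infimum of $\mathcal E$ at unit norm. A *ground state* is a minimizer. Very broad wave packets show that $e\le0$.

We write

$$T=\int|\Psi'|^2,\qquad S=\int n^2,\qquad R=\int n^3,\qquad M=\max n .$$

At norm at most one, $S\le M\le\sqrt T$ and $|\mathcal V|\le CS$. Thus a bound on the energy gives a bound in $H^1$. If $\psi\neq0$ has norm $s\le1$, homogeneity gives

$$\mathcal E[\psi]=s^2\mathcal E[\psi/\sqrt s]+(1-s)\mathcal T[\psi].\tag{4}$$

**Lemma 1.** *A minimizing sequence with $M$ bounded away from zero has a subsequence that converges in $H^1$, after translations, to a ground state. In particular, a ground state exists if $e<0$.*

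*Proof.* Translate the density maxima to the origin. A subsequence converges weakly and locally uniformly to some $\psi_*$ of norm $s>0$.

Set $r_k=\psi_k-\psi_*$. Products of components of $\psi_*$ and $r_k$ tend to zero in $L^2$, and products of two components of $r_k$ tend to zero weakly in $L^2$. Since $\mathcal V$ is a bounded quadratic form in such products,

$$\mathcal E[\psi_k]=\mathcal E[\psi_*]+\mathcal E[r_k]+o(1).\tag{5}$$

The norm of $r_k$ tends to $1-s$. By Eq. (4) and $e\le0$,

$$e\ge[s^2+(1-s)^2]e+(1-s)\mathcal T[\psi_*]\ge e+(1-s)\mathcal T[\psi_*].$$

Hence $s=1$. Then $\mathcal V[r_k]\to0$, and Eq. (5) forces $\mathcal T[r_k]\to0$. Finally, if $e<0$, the bound $\mathcal E\ge-CM$ keeps $M$ away from zero. ∎

With $f=\sqrt n$, define the scalar functional

$$\mathcal E_{\rm sc}[f]=\tfrac12\int f'^2+\tfrac b2\int f^4+D[f^2].$$

**Lemma 2.** *Suppose that*

$$\mathcal E=\mathcal E_{\rm sc}[f]+\tfrac12\int(|\Psi'|^2-f'^2)+P[\Psi],\qquad P\ge0 .$$

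*Suppose also that, for $f>0$ and a constant unit spinor $\zeta$, $P[f\zeta]$ vanishes exactly when $\zeta$ lies in a fixed nonempty set $\mathcal Z$. Then ground states exist if and only if $b<0$, in which case $e<0$. They are exactly the fields*

$$\psi=f(x)\,e^{-i\gamma x\eta}\zeta,\qquad \zeta\in\mathcal Z,\tag{6}$$

*where $f>0$ minimizes $\mathcal E_{\rm sc}$ at unit norm. The profile $f$ is symmetric and decreasing about some point.*

*Proof.* The last two terms are nonnegative and vanish for the fields (6), so the two infima agree. If $b\ge0$, every state has $\mathcal E>0$ and there is no minimizer. If $b<0$, the dilation $\sqrt\lambda f(\lambda x)$ has energy $\frac12b\lambda\int f^4+o(\lambda)<0$ for small $\lambda$, and Lemma 1 applies.

For a ground state, $f$ is a scalar minimizer. It is positive because it is a nonnegative, nonzero solution of a linear second-order equation. Writing $\Psi=f\zeta(x)$ gives $|\Psi'|^2-f'^2=f^2|\zeta'|^2$, so $\zeta$ is constant and lies in $\mathcal Z$.

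For $g>0$, symmetry follows from the rearrangement inequality for $\int f'^2$ and the strict Riesz inequality for $K$ [10]. For $g=0$, $f$ is the usual sech soliton. ∎

### B. Immiscible spin-half BEC

Let $\Delta=c_2-c_0>0$, and set

$$b=\frac{3c_0+c_2}4-g,\qquad \kappa=\frac{\Delta}{8\gamma},\qquad \gamma_T=\frac{\Delta}{4\pi}.$$

Thus $\gamma=\gamma_T$ corresponds to $\kappa=\pi/2$.

Write $\Psi=\bar u\chi_++v\chi_-$ and $U=(u,v)$. With $Z=2uv\,e^{2i\gamma x}$ we have $n_1-n_2={\rm Re}\,Z$ and $|Z|\le n$. Since $\mathcal U=\frac12c_0n^2+\frac\Delta4[n^2-({\rm Re}\,Z)^2]$,

$$\mathcal E=\mathcal E_0+\frac b2S+D+\frac\Delta8\int(n^2-|Z|^2),\qquad \mathcal E_0=\frac T2-\frac\Delta8\,{\rm Re}\int Z^2 .\tag{7}$$

In particular, $\mathcal E_0\ge T/2-\Delta S/8$.

We use the accumulated norm $m=\int_{-\infty}^xn\in[0,1]$ as a coordinate. A function that vanishes at $\pm\infty$, and whose derivative is $\sqrt n$ times an $L^2$ function, is a function of $m$ in $H_0^1(0,1)$. This applies to $n$ itself, and

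$$S=\int n\,dm,\qquad R=\int n^2dm,\qquad \pi^2R\le\int n_m^2\,dm\le4T .\tag{8}$$

The first inequality is Wirtinger's.

**Lemma 3.** *For a normalized state let $h=\kappa M/2\gamma$ and $\rho=n-(\kappa/2\gamma)\,{\rm Re}\,Z^2$. Then $|\rho-n|\le hn$, and*

$$\mathcal E_0\ge\tfrac12T-\kappa\sqrt{RT},\tag{9}$$

$$\mathcal E_0\ge\frac{\int\rho_m^2\,dm}{8(1+2h)^2}-\frac{\kappa^2}2R\ \ge\ \Big[\frac{\pi^2}8(1-6h)-\frac{\kappa^2}2\Big]R .\tag{10}$$

*Proof.* Write $Z^2=4u^2v^2e^{4i\gamma x}=X+iY$. Regard $U$ as a real four-vector, and let $\nabla$ be the gradient in $U$. Since $Z^2$ is holomorphic and homogeneous of degree four,

$$\nabla X\cdot\nabla Y=0,\qquad U\cdot\nabla Y=4Y,\qquad |\nabla X|=|\nabla Y|=8|uv|\sqrt n\le4n^{3/2}.$$

The derivatives along $x$ are

$$X'=-4\gamma Y+\nabla X\cdot U',\qquad Y'=4\gamma X+\nabla Y\cdot U'.$$

Integrating the second identity gives $\mathcal E_0=\frac12T+\frac\kappa4\int\nabla Y\cdot U'$, which proves Eq. (9). Completing the square with $W=U'+\frac\kappa4\nabla Y$ gives

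$$\mathcal E_0\ge\tfrac12\int|W|^2-\tfrac12\kappa^2R .$$

The corrected density $\rho$ is chosen so that its derivative involves only $W$:

$$\rho'=\Big(2U-\frac\kappa{2\gamma}\nabla X\Big)\cdot U'+2\kappa Y=\Big(2U-\frac\kappa{2\gamma}\nabla X\Big)\cdot W .$$

Hence $|\rho'|\le2(1+2h)\sqrt n\,|W|$, which gives the first inequality in Eq. (10).

For $h\le1$, the second follows from Wirtinger's inequality, $\rho\ge(1-h)n$, and $(1-h)^2/(1+2h)^2\ge1-6h$. For $h>1$ it is trivial. ∎

Equation (10) also gives $\mathcal E\ge\frac12(b-\kappa^2M)S$. Therefore

$$b>0\ \text{ and }\ \mathcal E\le0\quad\Longrightarrow\quad M\ge b/\kappa^2 .\tag{11}$$

We next construct matching trial states. Let $Q$ be a real normalized Schwartz function, let $f_\lambda=\sqrt\lambda\,Q(\lambda x)$, and take

$$u=v\propto f_\lambda+\frac{\kappa}{4\gamma}e^{-4i\gamma x}f_\lambda^3,$$

normalized to one. Here $|Z|=n$.

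As $\lambda\to0$, integrals with an uncancelled oscillating factor are smaller than any power of $\lambda$. The correction term adds $\frac12\kappa^2\int f_\lambda^6+O(\lambda^4)$ to $T/2$ and $-\kappa^2\int f_\lambda^6$ to the second term of $\mathcal E_0$. It changes the norm by $O(\lambda^2)$, and $\int(n-f_\lambda^2)^2=O(\lambda^3)$. Since $\sqrt D$ is a seminorm bounded by a multiple of the $L^2$ norm, Eq. (3) gives

$$\begin{aligned}
\mathcal E_0&=\tfrac12\lambda^2\int(Q'^2-\kappa^2Q^6)+O(\lambda^4),\qquad S=\lambda\int Q^4+O(\lambda^3),\\
D&=\tfrac32g\,\lambda^3\ln(1/\lambda)\Big[\int[(Q^2)']^2+o(1)\Big].
\end{aligned}\tag{12}$$

These estimates are uniform for $\gamma$ in compact subsets of $(0,\infty)$.

For $Q^2={\rm sech}\,\pi x$, put $\tau=\gamma_T^2/\gamma^2-1$. Equation (12) becomes

$$\mathcal E=\frac b\pi\lambda\,[1+o(1)]-\frac{\pi^2\tau}{16}\lambda^2+[\pi g+o(1)]\,\lambda^3\ln\frac1\lambda .\tag{13}$$

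## IV. SELF-BOUND SOLITONS

### A. Quasi-1D SO-coupled spin-half dipolar soliton

**Theorem 1 (miscible case).** *Let $c_2\le c_0$. Ground states exist if and only if $g>(c_0+c_2)/2$, and they have the form (6). For $c_2<c_0$, $\zeta=\chi_\pm$ up to a phase. For $c_2=c_0$, $\zeta$ is arbitrary.*

*Proof.* Apply Lemma 2 with $b=(c_0+c_2)/2-g$ and $P=\frac14(c_0-c_2)\int(n_1-n_2)^2$. For $\Psi=f(\zeta_+\chi_++\zeta_-\chi_-)$ we have $n_1-n_2=2f^2{\rm Re}(\bar\zeta_+\zeta_-e^{2i\gamma x})$. This vanishes identically exactly when $\zeta_+\zeta_-=0$. ∎

For $c_2=c_0$, the choices $\zeta=(1,0)^T$, $(1,1)^T/\sqrt2$ and $\chi_\pm$ give dark-bright, phase-separated and overlapping bright-bright solitons. The near-degeneracy of these types in Ref. [5] is thus exact at every interaction strength.

In the immiscible case we fix $\Delta$ and $g$, and vary $\gamma$ and $b$.

**Theorem 2 (immiscible case).** *There are a number $\gamma_*\in[\gamma_T,2\gamma_T]$ and a continuous function $b_c(\gamma)$, positive and strictly decreasing for $\gamma<\gamma_*$ and zero for $\gamma\ge\gamma_*$, with the following properties.*

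**(a)** *For $b<b_c$ there is a ground state, and $e<0$. For $b>b_c$ there is none.*

**(b)** *For $\gamma>\gamma_*$, unbinding is continuous. There is no ground state at $b=0$. As $b\uparrow0$, the ground states have $M\to0$ and*

$$e\sim-\frac{\tan\kappa-\kappa}{8\kappa^3}\,b^2 .\tag{14}$$

**(c)** *For $\gamma<\gamma_*$, unbinding is of first order. A ground state exists at $b=b_c$, with $e=0$ and $M\ge b_c/\kappa^2$. As $\gamma\to0$,*

$$b_c=\Delta/4-2\sqrt3\,\gamma+o(\gamma).\tag{15}$$

**(d)** *If $g\ge\Delta/4+660/\Delta$, then $\gamma_*=\Delta/4\pi$ exactly, and there is no ground state at $(\gamma,b)=(\gamma_*,0)$. As $\gamma\uparrow\gamma_*$ along the first-order line,*

$$b_c\sim\frac{\pi^4\tau^2}{1024\,g\ln(1/\tau)},\qquad M\sim\frac{\pi\tau}{32\,g\ln(1/\tau)},\tag{16}$$

*and $M^{-1}n(x/M)\to{\rm sech}\,\pi x$ in $L^1$ after translation.*

**(e)** *If $g\le\Delta/100$, then $\gamma_*>\Delta/4\pi$, and a ground state exists at $(\gamma_*,0)$.*

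Thus the junction is a tricritical point in case (d). In case (e) the soliton keeps a finite size there.

*Proof.* **Step 1: the boundary.** Define

$$b_c=\sup\big(-2\mathcal E|_{b=0}/S\big)$$

over normalized states. Equations (7) and (12) give $0\le b_c\le\Delta/4$. If $b<b_c$, then $e<0$ and Lemma 1 applies. If $b>b_c$, every state has $\mathcal E>0$. This proves (a).

If $b_c>0$, take ground states with $b\uparrow b_c$. They form a minimizing sequence at $b_c$, where $e=0$, and Eq. (11) keeps $M$ away from zero. Lemma 1 gives a ground state at $b_c$. This proves the first part of (c).

**Step 2: dependence on $\gamma$.** For $\ell>1$ let $U_\ell=\sqrt\ell\,U(\ell x)$, so that $S[U_\ell]=\ell S$. Indicating the SO strength by a subscript, Eqs. (3) and (7) give

$$\mathcal E_\gamma[U]+\tfrac12(\ell-1)T\ \le\ \ell^{-1}\mathcal E_{\ell\gamma}[U_\ell]\ \le\ \mathcal E_\gamma[U]+(\ell^2-1)(\tfrac12T+D).\tag{17}$$

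The left inequality shows that $b_c$ is nonincreasing. It decreases strictly where it is positive, because the supremum is attained there.

States with $\mathcal E|_{b=0}\le0$ satisfy $T/2+D\le\Delta S/8$. The right inequality therefore gives $b_c(\ell\gamma)\ge b_c(\gamma)-(\ell^2-1)\Delta/4$, so $b_c$ is continuous.

Equation (13) shows that $b_c>0$ for $\gamma<\gamma_T$. Equations (8) and (9) give $\mathcal E_0\ge(\frac12-\frac{2\kappa}\pi)T$, so $b_c=0$ for $\gamma\ge2\gamma_T$. We define $\gamma_*$ as the first zero of $b_c$.

**Step 3: proof of (b).** For $\gamma>\gamma_*$ and $b=0$, Eq. (17) shows that every state has $\mathcal E>0$. Ground states with $b\uparrow0$ form a minimizing sequence at $b=0$, so Lemma 1 forces $M\to0$.

By Eq. (10), their energy is bounded below by

$$\int_0^1\big[\tfrac18\rho_m^2-\tfrac12\kappa^2\rho^2-\tfrac12|b|\rho\big]dm,$$

with each coefficient multiplied by $1+o(1)$. Since $\kappa<\pi/2$, the displayed functional is coercive on $H_0^1(0,1)$, and its minimum depends continuously on the coefficients. Its minimizer is $|b|\rho_1$, where

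$$\rho_1(m)=\frac1{2\kappa^2}\Big[\frac{\cos\kappa(2m-1)}{\cos\kappa}-1\Big].$$

The minimum equals the right side of Eq. (14).

For the upper bound, solve $m'=\rho_1(m)$ with $m(0)=1/2$, and set $Q^2=\rho_1(m(x))$. This $Q$ is a normalized Schwartz function. Equation (12) with $\lambda=|b|$ gives the same value.

**Step 4: exact location of the tricritical point.** Assume the condition in (d). Put $\gamma=\gamma_T$ and $b=0$, and suppose that some state has $\mathcal E\le0$. Then $\mathcal E_0\le-D<0$, and Eq. (9) gives $T\le\pi^2R\le\pi^2MS$. Moreover,

$$M^{3/2}\le\tfrac34\int\sqrt n\,|n'|\le\tfrac32\sqrt{ST}.$$

With $y=\pi^2S^2$, these bounds imply $M^2\le9y/4$.

Here $h=\pi^2M/\Delta$, so Eq. (10) gives $-\mathcal E_0\le(3\pi^4/4\Delta)M^2S$. Together with Eq. (7),

$$D\le-\mathcal E_0\le S\min\Big\{\frac\Delta8,\ \frac{27\pi^4y}{16\Delta}\Big\}.$$

On the other hand, $|\hat n|^2\le1$ and $\int|\hat n|^2dk=2\pi S$. Since $q$ increases with $|k|$, the smallest possible $D$ is obtained by filling the interval $|k|\le\pi S$. Thus

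$$D\ge\frac{3g}{4\pi}\int_{-\pi S}^{\pi S}\frac{k^2dk}{k^2+2}\ge\frac{gS}2\,\frac y{y+2}.$$

Multiplying both bounds by $2(1+2/y)/S$ yields

$$g\le\frac\Delta4+\frac{27\pi^4}{4\Delta}<\frac\Delta4+\frac{660}\Delta,$$

a contradiction. Hence $\gamma_*=\gamma_T$, and no ground state exists at the junction.

**Step 5: tricritical scaling.** Let $L=\ln(1/\tau)$. Equation (13) with $\lambda=\pi\tau/(32gL)$ gives

$$b_c\ge[1-o(1)]\,\frac{\pi^4\tau^2}{1024\,gL}.\tag{18}$$

For the reverse bound, take ground states on the line $b=b_c$. Dilated by $\ell=\gamma_T/\gamma$, they form a minimizing sequence at $(\gamma_T,0)$, by Eq. (17). Step 4 and Lemma 1 force $M\to0$.

Since $\mathcal E_0\le0$, Eq. (10) now gives

$$\int\rho_m^2\,dm\le[\pi^2+o(1)]\int\rho^2dm .$$

Put $\lambda=\sqrt{2R}$. Expansion in the functions $\sin j\pi m$ shows that $\rho/\lambda\to\sin\pi m$ in $H^1$. Hence $n/\lambda\to\sin\pi m$ uniformly, so that $M\sim\lambda$ and $S\sim2\lambda/\pi$.

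Place $m=1/2$ at $x=0$. Integrating $dm/dx=n$ gives $\lambda^{-1}n(x/\lambda)\to{\rm sech}\,\pi x$ locally uniformly. The convergence also holds in $L^1$, because both sides have unit integral. The Fourier transforms therefore converge pointwise, and Eq. (3) with Fatou's lemma gives

$$D\ge[\pi g-o(1)]\,\lambda^3\ln(1/\lambda).$$

Equation (10) gives $\mathcal E_0\ge-\pi^2\tau\lambda^2/16-O(\lambda^3)$. Inserting these estimates into $\mathcal E=0$, we obtain

$$[1+o(1)]\frac{b_c}\pi\le\frac{\pi^2\tau}{16}\lambda-[\pi g-o(1)]\,\lambda^2\ln\frac1\lambda .$$

The right side must be positive, so eventually $\lambda\le\tau$, and we may replace $\ln(1/\lambda)$ by $L$. The maximum of the resulting quadratic in $\lambda$ matches Eq. (18). This forces $\lambda\sim\pi\tau/(32gL)$ and completes (d).

**Step 6: proof of (e).** At $\gamma=\gamma_T$ and $b=0$, take

$$u=v=\tfrac12\sqrt\lambda\,{\rm sech}(\lambda x)\,e^{-3i\gamma x/5},\qquad \lambda=8\gamma/5 .$$

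Then $T/2=91\gamma^2/150$, $D\le\frac32gS=\frac45g\gamma$, and

$${\rm Re}\int Z^2=\frac{\pi\gamma}{3\sinh(\pi/2)}>0.455\,\gamma .$$

Consequently $\mathcal E/\gamma<(0.0483-0.0568)\Delta+0.8g<0$, and $\gamma_*>\gamma_T$.

As $\gamma\uparrow\gamma_*$, $\kappa$ stays below $\pi/2$ by a fixed amount. For ground states on the line, $\mathcal E_0\le0$ and Eq. (10) then keep $M$ away from zero. Equation (17) and Lemma 1 give a ground state at $(\gamma_*,0)$.

**Step 7: weak SO coupling.** Put $a=g-c_0=\Delta/4-b$ and $a_c=\Delta/4-b_c$. Then

$$\mathcal E=\mathcal T-\tfrac a2S+\Delta\int n_1n_2+D .$$

The state $\psi=(\frac12\sqrt a\,{\rm sech}(ax/2),0)^T$ has energy $\gamma^2/2-a^2/24+O(ga^3\ln(1/a))$. Hence $a_c\le[2\sqrt3+o(1)]\gamma$.

For the lower bound, drop $D$ and rescale to $\gamma=1$. This gives $a_c\ge\gamma A(\Delta/\gamma)$, where $A(\Delta)$ is the threshold for $\gamma=1$ and $D=0$. The function $A$ is nondecreasing and at most $2\sqrt3$. Let $A_\infty$ be its limit as $\Delta\to\infty$.

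For $\Delta\ge16$, Step 1 supplies a zero-energy ground state at $a=A(\Delta)$. It has nonpositive energy for the fixed couplings $(\Delta,a)=(16,2\sqrt3)$. These states are therefore bounded in $H^1$, and Eq. (11) keeps $M$ away from zero. After translation, a subsequence has a weak limit $\psi_*$ of norm $s\in(0,1]$.

Since $\Delta\int n_1n_2$ stays bounded, the two components of $\psi_*$ have zero product. The term linear in the SO coupling then vanishes for $\psi_*$. The sharp inequality $\frac12\int f'^2-\frac a2\int f^4\ge-a^2s^3/24$, saturated by the sech soliton, gives

$$\mathcal T[\psi_*]-\tfrac12A_\infty S[\psi_*]\ge s/2-A_\infty^2s^3/24 .$$

Now apply Eq. (5) with the couplings $(\Delta_1,A_\infty)$, for any fixed $\Delta_1$. The sequence eventually has nonpositive energy. By Eq. (4) and the definition of $A$, its remainder has energy at least $-C[A_\infty-A(\Delta_1)]$, with $C$ independent of $\Delta_1$. Letting $\Delta_1\to\infty$ gives $s/2\le A_\infty^2s^3/24$. Hence $A_\infty\ge2\sqrt3$, which proves Eq. (15). ∎

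Theorem 2 shows that, for

$$c_0<g<(3c_0+c_2)/4,$$

the BEC is self-bound at weak SO coupling and loses its ground state at a unique finite $\gamma$.

At the junction $b=0$, the condition in (d) reads simply $c_0(c_2-c_0)\ge660$. Both factors are proportional to $N$, so it holds for every repulsive immiscible mixture with enough atoms. For example, $c_0=20$, $c_2=60$, $g=30$ and $\gamma=10/\pi$ is an exact tricritical point.

We now identify the spin texture. It is not evident that the ground states are real: in a related model with quantum fluctuations, a transition to complex solitons is found numerically [11].

**Theorem 3.** *For $c_2>c_0$, every ground state is, up to a constant phase,*

$$\psi=f\,(\cos\theta,\ \sin\theta)^T,\qquad f>0,\qquad \theta'(x)\to\gamma\quad(x\to\pm\infty).$$

*Each component therefore changes sign infinitely often, with asymptotic node spacing $\pi/\gamma$.*

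*Proof.* A ground state is $C^2$ and solves a linear second-order system. If it vanished at a point, reversing its sign to the right of that point would give another ground state. Its derivative would then vanish there too, forcing $\psi\equiv0$. Hence $f>0$.

Let $\nu=2uv/n$. Where $\nu\ne0$, write $|u|=f\cos(\beta/2)$, $|v|=f\sin(\beta/2)$ and $\nu=\sin\beta\,e^{i\varphi}$. The Cauchy-Schwarz inequality gives

$$|U'|^2\ge f'^2+\tfrac14f^2(\beta'^2+\sin^2\beta\,\varphi'^2).\tag{19}$$

We compare $U$ with an average of real states of the same density. The construction borrows the Möbius flow used for phase oscillators [12].

Fix $t\in(0,1)$ and set

$$\omega=t\nu^2,\qquad H=\frac{2(\omega'+\omega^2\bar\omega')}{1-|\omega|^4}.$$

Then $\omega$ solves the Riccati equation $\xi'=(H-\bar H\xi^2)/2$, whose flow consists of automorphisms of the unit disk. Consider its solutions $\xi=e^{i\Theta}$ on the unit circle with

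$$\xi(0)=\frac{e^{i\alpha}+\omega(0)}{1+\bar\omega(0)e^{i\alpha}},$$

and average uniformly over $\alpha$. The mean-value property gives $\langle\xi\rangle=\omega$ and $\langle\xi^2\rangle=\omega^2$ at every $x$.

Since $\Theta'={\rm Im}(H\bar\xi)$, we find, with $r=t\sin^2\beta$,

$$\langle\Theta'^2\rangle={\rm Re}(\bar H\omega')=\frac{2r'^2}{1-r^2}+\frac{8r^2\varphi'^2}{1+r^2}\le4(\beta'^2+\sin^2\beta\,\varphi'^2).\tag{20}$$

Here we used $1-r\ge\cos^2\beta$, $2r\le1+r$ and $2r\le1+r^2$. Where $\nu=0$, both $H$ and $\Theta'$ vanish.

The states $u=v=fe^{i\Theta/4}/\sqrt2$ have density $n$ and satisfy $|Z|=n$. By Eqs. (19) and (20), their mean kinetic energy is at most $T/2$. Their mean value of $Z^2$ is $t$ times the original one. Each has energy at least $e$, so Eq. (7) gives

$$e\le e-\frac\Delta8\int(n^2-|Z|^2)+(1-t)\frac\Delta8\,{\rm Re}\int Z^2 .$$

Letting $t\to1$ yields $|u|=|v|$.

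Write $u,v=fe^{i(\theta-\gamma x\pm\delta)}/\sqrt2$. The phase $\delta$ enters the energy only through $\frac12\int f^2\delta'^2$, so it is constant. This gives the stated real form.

Finally, the chemical potential for $\mathcal E$ is $\mathcal T+2\mathcal V=2e-\mathcal T<0$. The equation for $f$ then gives $f''>0$ at large $|x|$, so $f$ is monotone there. The equation for $\theta$ is

$$[f^2(\theta'-\gamma)]'=\tfrac12\Delta f^4\sin4\theta .$$

Integrating from infinity gives $|\theta'-\gamma|\le\frac12\Delta\int_x^\infty f^2\to0$ as $x\to+\infty$. The same argument applies at $-\infty$. ∎

### B. Quasi-1D SO-coupled spin-one dipolar soliton

**Theorem 4.** *Ground states exist if and only if $g>c_0+\min(c_2,0)$, and they have the form (6). Up to a constant phase:*

- *For $c_2<0$, $\psi=f\,e^{\mp i\gamma x}\chi_\pm$.*
- *For $c_2=0$, $\zeta$ is any unit vector in the span of $\chi_\pm$.*
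- *For $c_2>0$, with arbitrary $\alpha$,*

$$\psi=\frac f{\sqrt2}\big(\cos(\gamma x+\alpha),\ \sqrt2\sin(\gamma x+\alpha),\ -\cos(\gamma x+\alpha)\big)^T.\tag{21}$$

*Proof.* The quantity $|\mathbf F|\le n$ is unchanged by the spin rotation. Apply Lemma 2 with $b=c_0+\min(c_2,0)-g$ and

$$P=\frac{\gamma^2}2\int|\chi_0^\dagger\Psi|^2+\frac{|c_2|}2\int\begin{cases}|\mathbf F|^2,&c_2\ge0,\\ n^2-|\mathbf F|^2,&c_2<0.\end{cases}$$

The first term vanishes exactly when $\zeta=\zeta_+\chi_++\zeta_-\chi_-$. In that case $|\mathbf F|=n\big||\zeta_+|^2-|\zeta_-|^2\big|$. Thus $P=0$ requires $\zeta_+\zeta_-=0$ for $c_2<0$, and $|\zeta_+|=|\zeta_-|$ for $c_2>0$. ∎

With $f$ centred at the origin, $\alpha=0$, $\pi/2$ and $\pi/4$ in Eq. (21) give bright-dark-bright, dark-bright-dark and partially phase-separated solitons. They are exactly degenerate for every $\gamma$, although Ref. [5] reports different energies for these three types at $\gamma=0.1$.

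A caution applies to numerical comparisons. The definitions printed in Ref. [5] give $g=d/2\pi$, so its value $d=2$ would mean $g=1/\pi$. Theorems 1 and 4 then exclude the negative binding energies reported there for $c_0=0.5$ with $c_2=0.5$ or $c_2=-0.1$. Those computations presumably use a different normalization of $d$. Our statements use the physical coupling $g=2Na_{\rm dd}$.

### C. Dynamical stability of the solitons

The nonlinearity is locally Lipschitz on $H^1$. Norm and energy are conserved and bound the $H^1$ norm, so solutions exist for all time [13].

A set $\mathcal G$ is *orbitally stable* if, for every $\varepsilon>0$, all solutions starting sufficiently close to $\mathcal G$ in $H^1$ remain within distance $\varepsilon$ of it for all time. The perturbation need not have any symmetry.

**Theorem 5.**

**(a)** *Whenever Theorem 1, 2 or 4 provides a ground state, the set of ground states is orbitally stable. This includes the first-order line, where the binding energy is zero.*

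**(b)** *In the immiscible case, let $\gamma<\gamma_*$ and let $b-b_c>0$ be sufficiently small. Then there is a nonempty, orbitally stable set of solitons that are local energy minima with $\mathcal E>0$.*

**(c)** *In the immiscible case, no state with $n_1\equiv n_2$ is a local energy minimum.*

*Proof.* (a) In each case $M$ has a positive lower bound on $\mathcal G$. This follows from $e<0$, from Eq. (11), or from Eq. (10) at the junction in Theorem 2(e). Since the $H^1$ norm controls the maximum, such a bound persists within a small distance $\varepsilon$ of $\mathcal G$.

Suppose that solutions starting ever closer to $\mathcal G$ reach distance $\varepsilon$ at times $t_k$. By conservation of norm and energy, their normalized values at $t_k$ form a minimizing sequence with $M$ bounded below. Lemma 1 makes a subsequence approach $\mathcal G$, a contradiction.

(b) Let $M_0=b_c/2\kappa^2$. At $b=b_c$, the infimum $\delta$ of $\mathcal E$ over normalized states with $M=M_0$ is positive. Otherwise Lemma 1 would give a ground state violating Eq. (11). The lower bound $\delta$ remains valid for $b>b_c$.

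Let $e_1$ be the infimum of $\mathcal E$ over normalized states with $M\ge M_0$. Testing with a ground state at $b_c$ shows that, for small $b-b_c>0$,

$$0\le e_1<\min(\delta,\,M_0^2/4).$$

A translated minimizing sequence has a weak limit $\psi_*$ of norm $s$ with $M\ge M_0$. Its remainder has nonnegative energy, because $e=0$. The state $\psi_*/\sqrt s$ is admissible, so Eqs. (4) and (5) give

$$e_1\ge s^2e_1+(1-s)\mathcal T[\psi_*].$$

Since $\mathcal T[\psi_*]\ge M_0^2/2>2e_1$, we must have $s=1$. Convergence in $H^1$ follows as in Lemma 1.

The minimizers therefore form a set that is compact up to translations. They have $M>M_0$ because $e_1<\delta$, so they are local minima and solve the stationary GP equation. Their energy is positive because $b>b_c$. The argument of (a) proves their stability.

(c) Replace $\Psi$ by $V\Psi$, with $V$ a constant unitary matrix. This changes only the term $-\frac\Delta4\int(n_1-n_2)^2$ of the energy, which is initially zero. At a point where $n>0$, matrices arbitrarily close to the identity make $n_1\ne n_2$. They strictly lower the energy. ∎

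Part (c) applies to the overlapping bright-bright solitons in Figs. 2(b) and 2(e) of Ref. [5], which are described there as local energy minima. They are energetically unstable, although this need not show up in conservative real-time evolution.

## V. SUMMARY AND DISCUSSION

We have obtained the self-binding diagram of the quasi-1D SO-coupled dipolar BEC, for pseudo spin-half and spin one and for either sign of each contact coupling. SO coupling never enlarges the region in which a ground state exists.

For spin one and miscible spin-half, the threshold and the total density are independent of $\gamma$, and the spin textures are explicit. For immiscible spin-half, the ground states are real helices. They unbind continuously on the line $g=(3c_0+c_2)/4$ at strong SO coupling, and through a first-order transition with metastable solitons at weak coupling. Sufficiently strong dipolar interaction makes the junction a tricritical point at exactly $\gamma=(c_2-c_0)/4\pi$. The logarithms in Eq. (16) come from the long-range tail of that interaction.

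Several questions remain. The first-order line is explicit only asymptotically, near its ends. For $\Delta/100<g<\Delta/4+660/\Delta$, we have located $\gamma_*$ only within a factor of two. Stability is proved for sets of minimizers, and we do not address uniqueness of the profile or the dynamical stability of the other excited states of Ref. [5]. All results concern the quasi-1D mean-field model, which does not describe transverse collapse.

## REFERENCES

1. J. Cuevas, B. A. Malomed, P. G. Kevrekidis, and D. J. Frantzeskakis, Phys. Rev. A **79**, 053608 (2009).
2. Y. Xu, Y. Zhang, and B. Wu, Phys. Rev. A **87**, 013614 (2013).
3. V. Achilleos, D. J. Frantzeskakis, P. G. Kevrekidis, and D. E. Pelinovsky, Phys. Rev. Lett. **110**, 264101 (2013).
4. E. Chiquillo, arXiv:1801.05333.
5. S. K. Adhikari, arXiv:2601.12412.
6. Y.-K. Liu and S.-J. Yang, arXiv:1411.3420.
7. Y. V. Kartashov and V. V. Konotop, arXiv:1709.07017.
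8. H. Sakaguchi and B. A. Malomed, Phys. Rev. E **72**, 046610 (2005).
9. T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
10. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001), Theorem 3.9 and Lemma 7.17.
11. *Phase transitions and dynamics of one-dimensional solitons in spin-orbit-coupled Bose-Bose mixtures*, arXiv:2508.10632.
12. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos **19**, 043104 (2009).
13. T. Cazenave, *Semilinear Schrödinger Equations* (American Mathematical Society, 2003).
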